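\documentclass[12pt]{amsart}
\usepackage{a4wide,amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Counting approximations by $\beta$-expansions]{Counting approximations by $\beta$-expansions, and the exceptional set of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta\in(1,2)$ we count the binary words $a_1\cdots a_n$ of length at most $N$ that satisfy $0\le x-\sum_{i\le n}a_i\beta^{-i}\le\Psi(n)$. Baker proved that if $\beta$ is a Garsia number and $\sum 2^n\Psi(n)$ diverges, then almost every $x\in[0,\frac1{\beta-1}]$ admits infinitely many such words. He conjectured the same for almost every $\beta$. We show that the number of solutions is asymptotic to $h_\beta(x)\sum_{n\le N}2^n\Psi(n)$, with a power saving error term, where $h_\beta$ is the density of the Bernoulli convolution. This holds for every Garsia number, and for all $\beta$ outside a set that has Hausdorff dimension less than one in each compact subinterval of $(1,2)$. The exceptional set does not depend on $\Psi$, and $\Psi$ need not be monotonic.
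\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta\in(1,2)$ and write $I_\beta=[0,\frac1{\beta-1}]$. The points of $I_\beta$ are the numbers $x=\sum_{i\ge1}a_i\beta^{-i}$ with digits $a_i\in\{0,1\}$. Such a sequence of digits is a \emph{$\beta$-expansion} of $x$, its first $n$ terms form an \emph{$n$-prefix} of $x$, and $\sum_{i\le n}a_i\beta^{-i}$ is a \emph{level $n$ sum}. Given $\Psi:\mathbb N\to\R_{\ge0}$, consider the inequalities
\begin{equation}\label{approx}
0\le x-\sum_{i=1}^n\frac{a_i}{\beta^i}\le\Psi(n),\qquad a\in\{0,1\}^n .
\end{equation}
The set $W_\beta(\Psi)$ of those $x$ for which \eqref{approx} is soluble for infinitely many $n$ is Lebesgue null if $\sum2^n\Psi(n)$ converges. Baker \cite{B1} calls $\beta$ \emph{approximation regular} if $W_\beta(\Psi)$ has full measure in $I_\beta$ whenever this series diverges. The main theorem of \cite{B1} gives this property for \emph{Garsia numbers}, the algebraic integers of norm $\pm2$ with all conjugates outside the closed unit disc. The same paper poses the following problem.

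\begin{conjecture}[Baker]\label{conj}
The bases in $(1,2)$ that fail to be approximation regular form a Lebesgue null set.
\end{conjecture}

We go beyond both the theorem and the conjecture, by counting the solutions and by bounding the dimension of the exceptional set. The solutions of \eqref{approx} with $\Psi(n)=\beta^{-n}/(\beta-1)$ are exactly the $n$-prefixes of $x$. So for counting prefixes it is enough to consider $\Psi(n)\le\beta^{-n}/(\beta-1)$, and we call such $\Psi$ \emph{admissible}. Put
$$\mathcal N(x,N)=\#\{(n,a):n\le N\text{ and \eqref{approx} holds}\},\qquad S(N)=\sum_{n\le N}2^n\Psi(n).$$
Let $\mu_\beta$ be the \emph{Bernoulli convolution}, the law of $\sum a_i\beta^{-i}$ for independent fair digits. We call $\beta$ \emph{counting regular} if $\mu_\beta$ has a density $h_\beta$ and there is $\varrho>0$ with the following property. For each admissible $\Psi$ with $S(N)\to\infty$, and almost every $x$,
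\begin{equation}\label{count1}
\mathcal N(x,N)=h_\beta(x)S(N)+O\big(S(N)^{1-\varrho}\big).
\end{equation}
If moreover $2^n\Psi(n)$ is bounded, then for every $\varepsilon>0$
\begin{equation}\label{count2}
\mathcal N(x,N)=h_\beta(x)S(N)+O\big(S(N)^{1/2}(\log S(N))^{3/2+\varepsilon}\big).
\end{equation}
The implied constants may depend on $x,\beta,\Psi$ and $\varepsilon$. These formulae are analogues of Schmidt's quantitative form \cite{Sc} of Khintchine's theorem.

\begin{thm}\label{main}
In each compact subinterval of $(1,2)$, the set of $\beta$ that are not counting regular has Hausdorff dimension strictly less than $1$.
\end{thm}

\begin{thm}\label{garsia}
Every Garsia number in $(1,2)$ is counting regular.
\end{thm}

When the density $h_\beta$ exists, it is positive almost everywhere on $I_\beta$ \cite{MS}. If $\sum2^n\Psi(n)$ diverges, then $\min(\Psi(n),2^{-n})$ is admissible and also gives a divergent series. Counting regularity therefore implies approximation regularity, and we obtain the following.

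\begin{cor}
In each compact subinterval of $(1,2)$, the bases that are not approximation regular form a set of Hausdorff dimension less than $1$. In particular Conjecture \ref{conj} holds.
\end{cor}

Section \ref{sec:crit} reduces counting regularity to a Fourier estimate. Theorem \ref{main} is proved in Section \ref{sec:main} and Theorem \ref{garsia} in Section \ref{sec:garsia}. Section \ref{sec:final} shows that the exceptional set is residual and states what remains open. We close this introduction with an account of earlier work.

Benjamini and Solomyak \cite{BS} bounded the pair correlation of the level $n$ sums at scale $2^{-n}$, on average over the transversality interval $(1.497\ldots,2)$. From this Baker \cite{B2} deduced that, given $\omega_n\to\infty$, the set $W_\beta(\omega_n2^{-n})$ has full measure for almost every $\beta$ in that interval. In \cite{B3}, again for almost every $\beta$ in that interval, he treated two-sided approximation for a restricted class of functions that includes $1/(n2^n)$. The average in \cite{BS} is of order one, so it does not control all large $n$ for a typical $\beta$. The main point of our proof is that a bound of order one fails only on an exponentially small set of $\beta$.

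The extreme case in which all prefixes are counted was studied by Kempton \cite{Ke}, and pointwise limits for it are the subject of a recent preprint of Shmalo (cited in \cite{Alg}). That case concerns the scale $\beta^{-n}$, as do the results on absolute continuity of $\mu_\beta$ for typical $\beta$ \cite{So,PS,Sh1,Sh2} and for algebraic $\beta$ \cite{Ga,Alg}. The scale $2^{-n}$ is exponentially finer.

Several of our tools are borrowed. Integration by parts in the parameter, one frequency band at a time, is the method of Peres and Schlag \cite{PS}. In place of transversality we use a theorem of Zahl \cite{Za}, following the use of curve tangencies in restricted projection problems \cite{KOV,Za}, together with Sprind\v zuk's essential and inessential intervals \cite{Sp}. Lemma \ref{natural} combines Shmerkin's splitting of the digits \cite{Sh1} with the Erd\H os--Kahane argument \cite{PSS}. Lemma \ref{majorant}, which produces the exponential concentration, is in the spirit of Delsarte's method \cite{De}.

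\section{Preliminaries}

Write $\lambda=1/\beta$ and $X_a(\lambda)=\sum_{i\le n}a_i\lambda^i$ for $a\in\{0,1\}^n$, and let
$$\mu_n=2^{-n}\sum_{a\in\{0,1\}^n}\delta_{X_a(\lambda)}.$$
We use $|E|$ for Lebesgue measure, $\|y\|$ for the distance from $y$ to $\Z$, $e(y)=e^{2\pi iy}$ and $\wh\nu(\xi)=\int e(\xi x)\,d\nu(x)$. We write $A\lesssim B$ for $A=O(B)$. Fix a smooth even function $\Phi$ that is non-increasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$.

We need three known theorems.

\begin{thm}[Shmerkin {\cite[Theorem 6.6]{Sh2}}]\label{shm}
Let $0<\rho<1$ and $t_1,\dots,t_M\in\R$, with $M\rho>1$. Suppose that for some $\delta>0$ and infinitely many $n$, the $M^n$ sums $\sum_{j<n}t_{i_j}\rho^j$ are $\delta^n$-separated. Then the law $\mu$ of $\sum_{j\ge0}t_{i_j}\rho^j$, with independent uniform indices, has $L^2$ dimension one. Hence $\int_{|\xi|\le T}|\wh\mu|^2\lesssim_\varepsilon T^\varepsilon$ for $T\ge1$ and $\varepsilon>0$.
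\end{thm}

\begin{thm}[Zahl {\cite[Theorem 1.10 and Example 1.9]{Za}}]\label{zahl}
Fix $k\ge1$, $M,\varepsilon>0$ and a compact interval $I$, and let $\delta$ be sufficiently small. Let $F$ be a set of polynomials of degree at most $k$ with coefficients bounded by $M$. Suppose that each ball of radius $r\ge\delta$ in $C^k(I)$ contains at most $r/\delta$ of them. Then
$$\int_I\int_\R\#\{f\in F:|y-f(t)|\le\delta\}^{1+1/k}\,dy\,dt\le\delta^{1-\varepsilon}\#F.$$
\end{thm}

\begin{thm}[Lagarias--Wang {\cite[Corollary 6.2]{LW}}; see also {\cite[Corollary 1]{ST}}]\label{lw}
Let $\beta$ be a Garsia number of degree $d$, and embed $\Z[\beta]$ as a lattice in $\R^d=\mathbb Q(\beta)\otimes\R$. The translates by $\Z[\beta]$ of the compact set $\mathcal T\subset\R^d$ defined by $\beta\mathcal T=\mathcal T\cup(\mathcal T+1)$ cover $\R^d$, and any two of them meet in a null set.
\end{thm}

The following standard fact will be used several times.

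\begin{lemma}\label{pos}
If $\nu$ is a complex measure, $\nu'$ is a finite positive measure, $|\nu|\le\nu'$ and $T'\ge T>0$, then
$$\int_{|\xi|\le T'}|\wh\nu|^2\le6\frac{T'}T\int_{|\xi|\le T}|\wh{\nu'}|^2.$$
\end{lemma}

\begin{proof}
The function $\phi(\xi)=\max(0,1-|\xi|/T)$ has $\wh\phi\ge0$. So for every $\xi_0$,
$$\int|\wh\nu|^2\phi(\xi-\xi_0)\,d\xi\le\iint\wh\phi(x-y)\,d\nu'(x)\,d\nu'(y)=\int|\wh{\nu'}|^2\phi .$$
Now cover $[-T',T']$ by at most $3T'/T$ intervals of length $T$.
\end{proof}

\section{A criterion for counting regularity}\label{sec:crit}

\begin{prop}\label{crit}
Let $\beta\in(1,2)$. Suppose that there are $\tau,c\in(0,1)$ and, for all large $n$, measures $0\le\nu_n\le\mu_n$ such that
\begin{align}
1-\nu_n(\R)&\lesssim2^{-cn},\label{ca}\\
\int_{2^{(1-\tau)n}\le|\xi|\le R}|\wh{\nu_n}|^2&\lesssim(R2^{-n})^c+R2^{-n}\qquad\text{for all }R\ge2^{(1-\tau)n}.\label{cb}
\end{align}
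Then $\beta$ is counting regular.
\end{prop}

\begin{proof}
Let $\Pi_j$ be the Fourier multiplier with symbol $\Phi(2^{-j}\xi)$, and let $\Delta_j=\Pi_j-\Pi_{j-1}$. These operators are uniformly bounded from finite measures to $L^1$.

\medskip\noindent\textbf{(1) Low frequencies.}
Let $j$ be large and $n_j=\lceil j/(1-\tau/2)\rceil$. By \eqref{cb}, $\|\Delta_j\nu_{n_j}\|_2\lesssim2^{-c\tau j/4}$. Outside the $1$-neighbourhood of $I_\beta$, the function $\Delta_j\nu_{n_j}$ has $L^1$ norm $O(2^{-j})$. With Cauchy--Schwarz and \eqref{ca} this gives $\|\Delta_j\mu_{n_j}\|_1\lesssim2^{-c\tau j/4}$.

The same bound holds for the convolution of $\mu_{n_j}$ with any probability measure. It applies in particular to $\mu_\beta$, which therefore has a density $h=h_\beta$ with $\|h-\Pi_jh\|_1\lesssim2^{-c\tau j/4}$.

Let $\Psi$ be admissible, $s_n=2^n\Psi(n)$ and $J_n=\lfloor(1-\tau/2)n\rfloor$. Indices with $s_n=0$, and any finite set of indices, may be ignored. Let $k_n$ be the uniform probability density on $[0,\Psi(n)]$. The number of solutions of \eqref{approx} at level $n$ is $f_n=s_n\,\mu_n*k_n$. The bound above applies to $\Delta_j(\mu_n*k_n)$ for large $j\le J_n$, since then $n_j\le n$. Also
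$$\|\Pi_j(\mu_n*k_n-h)\|_1\lesssim2^j\beta^{-n},$$
because both measures are convolutions of $\mu_n$ with probability measures on $[0,\beta^{-n}/(\beta-1)]$. Using this with $2^j\asymp\beta^{n/2}$ and summing over the higher bands, we find that $\|\Pi_{J_n}(\mu_n*k_n)-h\|_1$ is exponentially small in $n$.

Put $u_n=s_n(\mathrm{Id}-\Pi_{J_n})(\nu_n*k_n)$. By \eqref{ca} there is $c'\in(0,1)$ with $\|f_n-s_nh-u_n\|_1\lesssim s_n2^{-2c'n}$. Hence $|f_n-s_nh-u_n|\lesssim_xs_n2^{-c'n}$ for almost every $x$. Since $s_n\lesssim2^n$, we have $s_n2^{-c'n}\lesssim s_n^{1-c'/2}2^{-c'n/2}$, and so
\begin{equation}\label{low}
\mathcal N(x,N)=h(x)S(N)+\sum_{n\le N}u_n(x)+O\big(S(N)^{1-c'/2}\big).
\end{equation}
The error is $O(1)$ if $s_n$ is bounded.

\medskip\noindent\textbf{(2) Quasi-orthogonality.}
We have $s_n|\wh{k_n}(\xi)|\le\min(s_n,2^n/|\xi|)$, and $\wh{u_n}$ vanishes for $|\xi|\le2^{J_n}$. Write $t=j-n$. By \eqref{cb}, the $L^2$ norm of $\wh{u_n}$ on $2^{j-1}<|\xi|\le2^j$ is $O(\alpha_{n,j}+\alpha'_{n,j})$, where
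$$\alpha_{n,j}=2^{t/2}\min(s_n,2^{-t}),\qquad\alpha'_{n,j}=2^{ct/4}s_n^{1-c/4}\mathbf 1_{t\le0}.$$
Here we used $\min(s_n,2^{-t})\le s_n^{1-c/4}2^{-ct/4}$. For $d\ge0$ and $s=\max(s_n,s_{n+d})$,
$$\sum_j\alpha_{n,j}\alpha_{n+d,j}\le2^{-d/2}\sum_{t\in\Z}\min(2^ts^2,s,2^{d-t})\lesssim(1+d)2^{-d/2}s.$$
We treat $\alpha'$ by Young's convolution inequality. By Plancherel's theorem, for each finite set $B$ of indices,
\begin{equation}\label{var}
\Big\|\sum_{n\in B}u_n\Big\|_2^2\lesssim\sum_{n\in B}v_n,\qquad v_n=s_n+s_n^{2-c/2}.
\end{equation}

\medskip\noindent\textbf{(3) Almost everywhere convergence.}
This is the usual G\'al--Koksma argument. Divide the indices greedily into consecutive blocks, so that each block is a singleton or has $\sum s_n\le1$, while any two adjacent blocks together have $\sum s_n>1$. Let $N_1<N_2<\cdots$ be the right endpoints, and put $V(N)=\sum_{n\le N}v_n$.

There are $O(2^r)$ values of $k$ with $V(N_k)\le2^r$. Each corresponding partial sum $\sum_{n\le N_k}u_n$ splits into $O(r)$ dyadic runs of blocks. By \eqref{var} and Cauchy--Schwarz, the maximum of these partial sums has squared $L^2$ norm $O(r^22^r)$. By Borel--Cantelli, almost everywhere
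$$\sum_{n\le N_k}u_n=O\big(V(N_k)^{1/2}(\log V(N_k))^{3/2+\varepsilon}\big).$$
Now $V\le S+S^{2-c/2}$, and $V\lesssim S$ if $s_n$ is bounded. Thus \eqref{low} gives \eqref{count1} and \eqref{count2} for $N=N_k$. If $N_{k-1}<N<N_k$ then $S(N_k)-S(N_{k-1})\le1$, so the general case follows from the monotonicity of $\mathcal N(x,\cdot)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We work with the parameter $\lambda=1/\beta$. Fix compact intervals $J$ and $J'=[\lambda_-,\lambda_+]$ in $(1/2,1)$, with $J$ in the interior of $J'$. We begin with three lemmas.

\begin{lemma}\label{majorant}
There are absolute constants $A\in\mathbb N$ and $c_*>0$ with the following property. For each $m$ there are real trigonometric polynomials $U(y)=\sum_qU_qe(q\cdot y)$ and $V(y)=\sum_qV_qe(q\cdot y)$, with $q\in\Z^m\cap[-A,A]^m$, such that
$$W(y):=\prod_{j=1}^m\cos^2(\pi y_j)\le U(y)+V(y)$$
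and
$$U_q\ge0,\quad U_0\le2^{-m},\quad\sum_qU_q\lesssim e^{-c_*m},\qquad V\ge0,\quad V_0\lesssim2^{-m}e^{-c_*m}.$$
\end{lemma}

\begin{proof}
Take a trigonometric polynomial $F\ge0$ with mean at most $1/100$ and $F(1/2)>1$, for example a translated multiple of a Fej\'er kernel. Let $A$ be its degree. Choose $\rho\in(0,1)$ such that $F(y)\ge1$ whenever $1+\cos2\pi y\le\rho$. Put $B=16/\rho$ and $\sigma=1/(10B)$.

We have $W(y)=\sum_{q\in\{0,\pm1\}^m}w_qe(q\cdot y)$ with $w_q=2^{-m-|q|}$, where $|q|$ is the number of non-zero entries. Under the probability vector $w$, the variable $|q|$ is binomial with parameters $m$ and $1/2$. Let $\Theta$ be the distribution function of a Gaussian of mean $m/4$ and variance $Bm$, and set $U_q=(1-\Theta(|q|))w_q$. Then $0\le U_q\le w_q$. Comparing both variables with $3m/8$ gives
$$\sum_qU_q\le e^{-m/32}+e^{-m/(128B)}.$$

With $s=\sigma+it$ we have $\Theta(k)=\frac1{2\pi}\int_\R e^{(k-m/4)s+Bms^2/2}\,\frac{dt}s$. Therefore
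$$W(y)-U(y)=\frac{2^{-m}}{2\pi}\int_\R e^{m(-s/4+Bs^2/2)}\prod_{j=1}^m(1+e^s\cos2\pi y_j)\,\frac{dt}s .$$
For $x\ge0$ and $z\in\mathbb C$,
$$|x+z|\le x+\operatorname{Re}z+\min\big(2|z|,|z|^2/(2x)\big).$$
Apply this with $x=1+\cos2\pi y$ and $z=(e^s-1)\cos2\pi y$, noting that $|z|\le2|s|$. Treating the cases $x\le\rho$ and $x>\rho$ separately, we get
$$|1+e^s\cos2\pi y|\le T_s(y):=1+\operatorname{Re}(e^s)\cos2\pi y+4|s|F(y)+B|s|^2/8.$$
Define
$$V(y)=\frac{2^{-m}}{2\pi}\int_\R e^{m(-\sigma/4+B(\sigma^2-t^2)/2)}\prod_{j=1}^mT_s(y_j)\,\frac{dt}{|s|}.$$
Then $V\ge|W-U|$. The mean of $T_s$ is at most $\exp(|s|/25+B|s|^2/8)$, and
$$-\frac\sigma4+\frac{B(\sigma^2-t^2)}2+\frac{\sigma+|t|}{25}+\frac{B(\sigma^2+t^2)}8\le-\frac1{100B}-\frac{Bt^2}8 .$$
So the lemma holds with $c_*=1/(128B)$.
\end{proof}

\begin{lemma}\label{zeros}
There is $K_0=K_0(J')$ with the following property. If $P(z)=\sum_{i\ge l}p_iz^i$ is a polynomial with integer coefficients, $|p_i|\le2A$ and $p_l\ne0$, then there is a set $Z\subset\mathbb C$ of at most $K_0$ points such that
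$$|P(\lambda)|\gtrsim\lambda_-^l\min(1,\operatorname{dist}(\lambda,Z))^{K_0}\qquad(\lambda\in J').$$
In particular $\sup_I|P|\gtrsim\lambda_-^l|I|^{K_0}$ for each interval $I\subset J'$.
\end{lemma}

\begin{proof}
The functions $P(z)/z^l$ are uniformly bounded on compact subsets of the unit disc and have modulus at least $1$ at the origin. By Jensen's formula they have boundedly many zeros in $|z|<(1+\lambda_+)/2$. Divide by the corresponding Blaschke product for this disc, and apply Harnack's inequality to the logarithm of the modulus of the quotient.
\end{proof}

Let $Y(\lambda)=\sum_{i\ge1}(a_i-b_i)\lambda^i$, where all the $a_i$ and $b_i$ are independent fair digits.

\begin{lemma}\label{natural}
For each $K\ge1$ there is $c_0\in(0,1)$ such that the following holds for all $\lambda\in J$ outside a set of Hausdorff dimension zero. There is $\eta_0=\eta_0(\lambda)>0$ such that, if $\eta<\eta_0$ and $\eta^K\le\sigma\le\eta$, then for all $x,y\in\R$
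\begin{equation}\label{nat}
\mathbb P\big(Y(\lambda)\in[x,x+\sigma],\ Y'(\lambda)\in[y,y+\eta]\big)\le\sigma\eta^{c_0}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $\lambda\in J$ at which some non-zero polynomial of degree at most $n$, with coefficients in $\{0,\pm1\}$, has modulus at most $e^{-Mn}$. By Lemma \ref{zeros}, they are covered by $O(3^n)$ intervals of length $O((2^ne^{-Mn})^{1/K_0})$. So the $\lambda$ for which, for every $M$, this happens for infinitely many $n$ form a set of dimension zero (compare \cite{Ho}). Fix $\lambda$ outside this set.

Choose $p$ with $2^{p-1}\lambda_-^p>1$. Theorem \ref{shm} applies, with ratio $\lambda^p$, to the law $\mu$ of $\sum_{p\nmid i}a_i\lambda^i$. Put $u_i=\xi\lambda^i+\zeta i\lambda^{i-1}$. The characteristic function of $(Y,Y')$ is $F_1F_2$, where
$$F_1=\prod_{p\nmid i}\cos^2\pi u_i,\qquad F_2=\prod_{p\mid i}\cos^2\pi u_i.$$
Majorising the rectangle by a product of Fej\'er kernels, we see that the probability in \eqref{nat} is
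\begin{equation}\label{ess}
\lesssim\sigma\eta\int_{|\zeta|\le1/\eta}\int_{|\xi|\le T}F_1F_2\,d\xi\,d\zeta,\qquad T=\eta^{-K}.
\end{equation}
For fixed $\zeta$ we have $F_1=|\wh\nu|^2$ for a complex measure $\nu$ with $|\nu|\le\mu$. By Lemma \ref{pos}, $\int_{|\xi|\le T}F_1\,d\xi\lesssim_\varepsilon T^\varepsilon$ uniformly in $\zeta$.

We claim that, for some $c>0$ depending only on $J'$ and $K$,
\begin{equation}\label{ek}
\big|\{(\xi,\zeta)\in[-T,T]^2:F_2\ge T^{-c}\}\big|\lesssim T^{1/(2K)}.
\end{equation}
Let $v_j=u_{pj}$ and $\rho=\lambda^{-p}$, so that $v_{j-1}=2\rho v_j-\rho^2v_{j+1}$. Take $M\asymp\log T$ such that $|v_M|,|v_{M+1}|\le1$ throughout the square. Call $j\le M+1$ \emph{bad} if $\|v_j\|\ge\frac12(1+\rho)^{-2}$. If $F_2\ge T^{-c}$, there are $O(cM)$ bad indices.

Let $L_j$ be a nearest integer to $v_j$. Given $L_j$ and $L_{j+1}$ there are $O(1)$ possibilities for $L_{j-1}$, and only one if none of $j-1,j,j+1$ is bad. Summing over the possible sets of bad indices, we find at most $O(\exp(O(c\log(1/c))M))$ possibilities for $(L_1,L_2)$. Each confines $(\xi,\zeta)$ to a parallelogram of area $O(1)$. This proves \eqref{ek} for small $c$.

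With $\varepsilon=c/2$, the expression \eqref{ess} is now $O(\sigma(\eta^{cK/2}+\eta^{1/2}))$. We may take $c_0=\min(cK,1)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first choose constants, all depending only on $J$ and $J'$. Define $\gamma>1$ by $\lambda_-^\gamma=1/2$. Take $K\ge3$ with $K(\gamma-1)\ge K_0\gamma+1$, and let $c_0$ be given by Lemma \ref{natural}. Take $\kappa\in(0,1/10)$ with $2^{-\kappa K}>\lambda_+$. Put
$$k=\lceil1/\kappa\rceil,\qquad c_1=\frac{c_0}{32k^2},\qquad\tau=\frac{\kappa c_1}4,\qquad\theta=\frac{\tau}{\log_2(2A+1)}.$$
To each large $n$ we associate the scales
$$\eta=2^{-\kappa n},\qquad\delta=2^{-(1-2\tau)n},\qquad\ell=\delta/\eta,\qquad R_n=2^{(1-\tau)n},\qquad H=2^{\tau n}=\eta^{-c_1/4}.$$
Note that $\delta=o(\eta^2)$, $\ell=o(\eta)$, $\ell^2=o(\delta)$ and $n\lambda_+^n=o(\eta^K)$. Let $\mathcal Q_n$ be the set of polynomials $\sum_{n<i\le n+\theta n}q_i\lambda^i$ with integers $|q_i|\le A$. Then $\#\mathcal Q_n\le H$. All derivatives of the polynomials $X_a+Q$, $Q\in\mathcal Q_n$, are bounded on $J'$ uniformly in $n$.

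Let $G$ be the set of $\lambda\in J$ for which Lemma \ref{natural} holds with a given value of $\eta_0$. Apart from a set of dimension zero, $J$ is a countable union of such sets. It therefore suffices to verify the hypotheses of Proposition \ref{crit} on $G$, outside a set whose dimension is bounded away from $1$ independently of $\eta_0$. Let $G_n$ be the $\eta/2$-neighbourhood of $G$. The proof has four parts.

\medskip\noindent\textbf{(1) Tangencies are rare.}
Fix $\lambda_*\in G$ and let $I=[\lambda_*-3\eta,\lambda_*+3\eta]$. For $a\in\{0,1\}^n$ let $N_a(\sigma)$ be the number of $b\in\{0,1\}^n$ with
$$|(X_a-X_b)(\lambda_*)|\le\sigma,\qquad|(X_a-X_b)'(\lambda_*)|\le C_1\eta,$$
where $C_1$ is a large constant depending on $J'$. Truncating $Y$ and $Y'$ after $n$ terms changes them by $o(\eta^K)$. So by \eqref{nat}, the mean of $N_a(\sigma)$ over $a$ is $O(2^n\sigma\eta^{c_0})$ for $\eta^K\le\sigma\le\eta$.

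Call $a$ \emph{light} (for $\lambda_*$) if $N_a(\sigma)\le2^n\sigma\eta^{c_0/2}$ for all dyadic $\sigma$ in this range, and \emph{heavy} otherwise. By Markov's inequality, the proportion of heavy words is $O(n\eta^{c_0/2})$. Let
$$\mathcal F=\{X_a+Q:a\text{ light},\ Q\in\mathcal Q_n\}.$$
Say that distinct $f,g\in\mathcal F$ are \emph{tangent} at $\lambda$ if $|f-g|\le3\delta$ and $|f'-g'|\le2\eta$ there. Let $B_f$ be the set of $\lambda\in I$ at which $f$ is tangent to some other member of $\mathcal F$. We shall prove that
\begin{equation}\label{tang}
\sum_{f\in\mathcal F}|B_f|\lesssim\eta^{1+c_1}\#\mathcal F.
\end{equation}

First, for $f\in\mathcal F$ and $0<\sigma\le\eta^2$,
\begin{equation}\label{ball}
\#\Big\{g\in\mathcal F\setminus\{f\}:\sup_I|f-g|\le\sigma\Big\}\lesssim H^22^n\sigma\eta^{c_0/2}.
\end{equation}
Suppose that $\sigma\ge\eta^K$, and write $f=X_a+Q$ and $g=X_b+Q'$. Taylor's theorem gives $(f-g)'(\lambda_*)=O(\eta)$, so $b$ is counted by $N_a(2\sigma)$ if $C_1$ is large enough. As $a$ is light, \eqref{ball} follows. Suppose next that $\sigma<\eta^K$ and that the set in \eqref{ball} is non-empty. Let $l\le n+\theta n$ be the least index at which the coefficient of one of its members differs from that of $f$. Lemma \ref{zeros} gives $\lambda_-^l\eta^{K_0}\lesssim\sigma$, whence
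$$2^{-l}\lesssim(\sigma\eta^{-K_0})^\gamma\le\sigma\eta.$$
The set has at most $H\max(1,2^{n-l+1})\le H^22^{n-l+1}$ elements, which again proves \eqref{ball}.

If $f$ and $g$ are tangent somewhere in $I$, then $(f-g)(\lambda_*)=O(\eta^2)$ and $(f-g)'(\lambda_*)=O(\eta)$. Hence we may cover the plane, with bounded overlap, by boxes of size $O(\eta^2)\times O(\eta)$ so that for any such pair the points $(f(\lambda_*),f'(\lambda_*))$ and $(g(\lambda_*),g'(\lambda_*))$ lie in a common box. It is enough to prove \eqref{tang} for the subfamily $\mathcal C$ belonging to a single box, counting only tangencies within $\mathcal C$.

Let $(x,y)$ be the centre of the box, and let $f_k$ be the Taylor polynomial of degree $k$ of $f$ at $\lambda_*$. Then $|f-f_k|\lesssim\eta^{k+1}\le\eta2^{-n}$ on $I$. The polynomials
$$\tilde f(t)=\eta^{-2}\big(f_k(\lambda_*+\eta t)-x-y\eta t\big),\qquad|t|\le3,\quad f\in\mathcal C,$$
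have bounded coefficients. Put $\delta_1=2^{-n}\eta^{-2-c_0/4}$. For $r\ge\delta_1$,
$$\#\{g\in\mathcal C\setminus\{f\}:\|\tilde f-\tilde g\|_\infty\le r\}\lesssim H^2\eta^{c_0/4}\,\frac r{\delta_1}.$$
For $r\le1/2$ this is \eqref{ball} with $\sigma=2r\eta^2$. For larger $r$ it follows by covering the rescaled family with $O(1)$ sets of diameter $1/2$. Since $H^2\eta^{c_0/4}\to0$, the count is at most $r/(4\delta_1)$ for large $n$. Thus the $\tilde f$ are $2\delta_1$-separated in the supremum norm, and each $C^k$ ball of radius $r\ge\delta_1$ contains at most $1+\lfloor r/(2\delta_1)\rfloor\le r/\delta_1$ of them.

Let $m_f(t)=\#\{g\in\mathcal C:|\tilde f(t)-\tilde g(t)|\le\delta_1/2\}$. At height within $\delta_1/2$ of $\tilde f(t)$, the multiplicity in Theorem \ref{zahl} at scale $\delta_1$ is at least $m_f(t)$. That theorem, with $\varepsilon=\kappa c_1$, therefore gives
$$\sum_{f\in\mathcal C}\int_{-3}^3m_f^{1/k}\le\eta^{-c_1}\#\mathcal C.$$
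Set $T=\eta^{-2kc_1}$ and $\Omega_f=\{t:m_f(t)>T\}$. Then $\sum_f|\Omega_f|\le\eta^{c_1}\#\mathcal C$.

Fix $f$. Where $f$ is tangent to $g$ we have $|\tilde f-\tilde g|\le\delta_2:=4\delta\eta^{-2}$, and $\delta_2/\delta_1=4\eta^{c_0/4-c_1/2}\lesssim\eta^{c_0/8}$. For each $g\ne f$, consider the components $L$ of $\{t\in[-3,3]:|\tilde f-\tilde g|\le\delta_1/2\}$. By separation, $\sup_L|\tilde f-\tilde g|=\delta_1/2$. The Remez inequality then gives
$$\big|\{t\in L:|\tilde f-\tilde g|\le\delta_2\}\big|\lesssim(\delta_2/\delta_1)^{1/k}|L|\lesssim\eta^{4kc_1}|L|.$$
Call $L$ \emph{inessential} if $|L\cap\Omega_f|\ge|L|/2$, and \emph{essential} otherwise. The inessential intervals, for all $g$ together, have a subfamily with the same union and overlap at most two. So their union has measure at most $4|\Omega_f|$. The essential intervals, for all $g$ together, have total length at most $2\int_{[-3,3]\setminus\Omega_f}m_f\le12T$.

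Hence the set of $t$ at which $f$ has a tangency has measure $O(|\Omega_f|+\eta^{2kc_1})$. Summing over $f$ and undoing the rescaling proves \eqref{tang}.

\medskip\noindent\textbf{(2) Removing the tangencies.}
We construct smooth functions $\chi_a:\R\to[0,1]$, for $a\in\{0,1\}^n$, that are supported in $J'$, satisfy $|\chi_a^{(j)}|\lesssim_j\ell^{-j}$, and have the following properties.
\begin{itemize}
\item[(i)] If $Q\in\mathcal Q_n$ and $P=X_a-X_b+Q$ is not the zero polynomial, then $|P|>\delta$ or $|P'|>\eta$ at each point where $\chi_a\chi_b\ne0$.
\item[(ii)] $\displaystyle\int_{G_n}2^{-n}\sum_a(1-\chi_a)\,d\lambda\lesssim2^{-\tau n}$.
\end{itemize}
Let $\lambda_*$ run over a maximal $\eta$-separated subset of $G$. The intervals $I^\circ=[\lambda_*-2\eta,\lambda_*+2\eta]$ cover the open $\eta$-neighbourhood of $G$. Let $Z_a$ be the union of the following sets:
\begin{itemize}
\item the complement of $\bigcup I^\circ$;
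\item each $I^\circ$ for which $a$ is heavy;
\item for each remaining $I^\circ$, the points of $I^\circ$ at which $|X_a-g|\le\delta$ and $|X_a'-g'|\le\eta$ for some $g\ne X_a$ in the corresponding family $\mathcal F$.
\end{itemize}
By mollification, choose $\chi_a$ to vanish on $Z_a$ and to equal $1$ outside the $\ell$-neighbourhood of $Z_a$.

A point where $\chi_a\chi_b\ne0$ lies in some $I^\circ$ for which $a$ and $b$ are both light. Taking $g=X_b-Q$ gives (i). If $\lambda\in G_n$ and $\chi_a(\lambda)<1$, then for some $\lambda_*$ either $\lambda\in I$ and $a$ is heavy, or, by Taylor's theorem, $\lambda\in B_{X_a}$. There are $O(1/\eta)$ points $\lambda_*$, so by \eqref{tang} the integral in (ii) is $O(n\eta^{c_0/2}+H\eta^{c_1})$. This proves (ii).

We apply these cutoffs at several levels. Put $n_0=n$ and $n_{i+1}=\lceil(1-\tau)n_i\rceil$. For a fixed integer $r\ge0$ define
$$w_a=\prod_{i=0}^r\chi_{a_1\cdots a_{n_i}},\qquad\nu_{n,r}=2^{-n}\sum_aw_a(\lambda)\delta_{X_a(\lambda)},\qquad g_{n,r}(\lambda,\xi)=|\wh{\nu_{n,r}}(\xi)|^2.$$
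Implied constants may now depend on $r$. The $w_a$ still satisfy (i) and the derivative bounds. Since $G_n\subset G_{n_i}$, property (ii) gives
\begin{equation}\label{mass}
\int_{G_n}\big(1-\nu_{n,r}(\R)\big)\,d\lambda\lesssim2^{-\tau n_r}.
\end{equation}

\medskip\noindent\textbf{(3) Averaging over $\lambda$.}
Let $\mathfrak d(\lambda)=4^{-n}\sum_aw_a^2\le2^{-n}$. For $Q\in\mathcal Q_n$ put
$$g^Q=g_{n,r}\,e(\xi Q)-\mathfrak d\,\mathbf 1_{Q=0}=4^{-n}\sum w_aw_b\,e(\xi P),$$
where the sum is over the pairs $a,b$ for which $P=X_a-X_b+Q$ is not the zero polynomial. Suppose that $\psi$ is smooth, is supported in $R_n\le|\xi|\le2^{10n}$, and satisfies $|\psi^{(j)}|\lesssim_jR_n^{-j}$. We claim that
\begin{equation}\label{orth}
\iint g^Q\psi\,d\xi\,d\lambda=O(2^{-100n}).
\end{equation}
For each pair, split $w_aw_b$ using the factors $\Phi(2P'/\eta)$ and $1-\Phi(2P'/\eta)$. On the first piece $|P|>\delta$ by (i), so each integration by parts in $\xi$ gains $(R_n\delta)^{-1}=2^{-\tau n}$. On the second piece $|P'|\ge\eta/2$. There the $j$th derivative of the amplitude is $O(\ell^{-j})$ and that of $1/P'$ is $O(\eta^{-1-j})$. So each integration by parts in $\lambda$ gains $(R_n\eta\ell)^{-1}=2^{-\tau n}$. This proves \eqref{orth}.

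Next we show by induction on $r$ that
\begin{equation}\label{energy}
E_{n,r}:=\iint_{|\xi|\le2R_n}g_{n,r}\,d\xi\,d\lambda\lesssim2^{n_r}.
\end{equation}
This is trivial for $r=0$. If $r\ge1$, then $\nu_{n,r}$ is dominated by the convolution of $\nu_{n_1,r-1}$ with a probability measure. By Lemma \ref{pos}, $E_{n,r}\lesssim\iint_{|\xi|\le2R_n}g_{n_1,r-1}$. Apply \eqref{orth} at level $n_1$, with $Q=0$ and $\psi=\Phi(\xi/2R_n)-\Phi(\xi/R_{n_1})\ge0$. We obtain
$$E_{n,r}\lesssim E_{n_1,r-1}+R_n2^{-n_1}+1.$$
Since $R_n\le2^{n_1}$, this gives \eqref{energy}.

For $2R_n\le R\le2^{4n}$, let $\psi_R(\xi)=\Phi(\xi/R)-\Phi(\xi/R_n)\ge0$ and $\Gamma^Q_R(\lambda)=\int g^Q\psi_R\,d\xi$. We claim that
\begin{equation}\label{first}
\int|\Gamma_R^Q|\,d\lambda\lesssim2^{n_r}.
\end{equation}
There is $\omega\in C_c^\infty(\R)$ with $\wh\omega\ge|\wh\Phi|$. Indeed, we can take for $\wh\omega$ a rapidly decreasing combination of the integer translates of a non-negative band-limited Schwartz function. Estimating each term of $g^Q$ separately gives
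$$|\Gamma^Q_R|\le\sum_{R'\in\{R,R_n\}}\int g^Q\,\omega(\xi/R')\,d\xi .$$
Split $\omega(\xi/R')$ using the factors $\Phi(\xi/R_n)$ and $1-\Phi(\xi/R_n)$, and integrate in $\lambda$. The first piece contributes $O(E_{n,r}+R_n2^{-n})$, and the second is covered by \eqref{orth}. This proves \eqref{first}.

\medskip\noindent\textbf{(4) Concentration.}
Given a large $N$, put $m=\lfloor\theta N/2\rfloor$ and $n=N-m$, so that $m\le\theta n$. Fix $r$, depending only on $J$ and $J'$, such that $2^{n_r}\le e^{c_*m/2}$ for all large $N$. Let $\nu_N\le\mu_N$ be the convolution of $\nu_{n,r}$ with the law of $\sum_{n<i\le N}a_i\lambda^i$. With $W$ as in Lemma \ref{majorant},
$$|\wh{\nu_N}(\xi)|^2=g_{n,r}\,W(y),\qquad y=(\xi\lambda^{n+1},\dots,\xi\lambda^N).$$
For $q\in\Z^m\cap[-A,A]^m$ we have $q\cdot y=\xi Q_q$, where $Q_q\in\mathcal Q_n$ is the zero polynomial only if $q=0$.

Let $R\in[2R_n,4^N]$ be dyadic, and put $Y_R(\lambda)=\int|\wh{\nu_N}|^2\psi_R\,d\xi$. Since $\int\psi_R\le4R$ and $U_0\mathfrak d\le2^{-N}$, Lemma \ref{majorant} gives
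$$Y_R\le4R2^{-N}+\sum_qU_q|\Gamma_R^{Q_q}|+\int g_{n,r}V(y)\psi_R\,d\xi .$$
By \eqref{first}, the middle term has integral $O(e^{-c_*m}2^{n_r})$ with respect to $\lambda$. The last term is non-negative. As $|V_q|\le V_0$, \eqref{orth} shows that its integral is $O(V_0R2^{-n}+2^{-99n})$. Consequently
\begin{equation}\label{conc}
\int(Y_R-4R2^{-N})_+\,d\lambda\lesssim e^{-c_*m/2}(1+R2^{-N}).
\end{equation}

Define
$$D_N(\lambda)=1-\nu_N(\R)+\sum_R\frac{(Y_R-4R2^{-N})_+}{1+R2^{-N}},$$
where the sum is over the $O(N)$ dyadic values of $R$ above. By \eqref{mass} and \eqref{conc}, there is $c\in(0,1)$, independent of $\eta_0$, such that $\int_{G_n}D_N\lesssim2^{-3cN}$.

We have $|\partial_\lambda\wh{\nu_N}(\xi)|\lesssim|\xi|+\ell^{-1}$, so $D_N$ is $2^{5N}$-Lipschitz on $J'$ for large $N$. If $\lambda\in G$ and $D_N(\lambda)>2^{1-cN}$, it follows that $D_N>2^{-cN}$ on the $2^{-6N}$-neighbourhood of $\lambda$, which lies in $G_n$. These $\lambda$ can therefore be covered by $O(2^{(6-2c)N})$ intervals of length $2^{-6N}$. The set of $\lambda\in G$ for which this occurs for infinitely many $N$ has Hausdorff dimension at most $1-c/3$.

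For any other $\lambda\in G$ and all large $N$, \eqref{ca} holds and
$$Y_R\lesssim R2^{-N}+2^{-cN}\lesssim R2^{-N}+(R2^{-N})^c.$$
Now $\psi_R=1$ on $2R_n\le|\xi|\le R$, and $2R_n\le2^{(1-\tau)N}$. So \eqref{cb} holds for $R\le4^N$. For $R>4^N$, Lemma \ref{pos} gives
$$\int_{|\xi|\le R}|\wh{\nu_N}|^2\lesssim R4^{-N}(R_n+Y_{4^N})\lesssim R2^{-N}.$$
By Proposition \ref{crit}, $1/\lambda$ is counting regular.
\end{proof}

\section{Proof of Theorem \ref{garsia}}\label{sec:garsia}

Let $\beta\in(1,2)$ be a Garsia number of degree $d$, and let $\Lambda=\Z[\beta]$. We verify the hypotheses of Proposition \ref{crit} with $\nu_n=\mu_n$. The first lemma says that $\mu_n$ is almost invariant under certain translations.

\begin{lemma}\label{carry}
There is $\rho\in(0,1)$ such that, for $1\le i\le n$, the proportion of $a\in\{0,1\}^n$ for which $X_a(\lambda)+\lambda^i$ is not a level $n$ sum is $O(\rho^i)$.
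\end{lemma}

\begin{proof}
Let $\mathcal D_l=\{\sum_{j<l}b_j\beta^j:b_j\in\{0,1\}\}$. Since $\beta$ has norm $\pm2$, this is a complete residue system for $\Lambda$ modulo $\beta^l$. Altering only the first $i$ digits of $a$, we see that it suffices to show that $w+1\in\mathcal D_i$ for all but a proportion $O(\rho^i)$ of $w\in\mathcal D_i$.

Let $w_l=\sum_{j<l}b_j\beta^j$ with independent fair digits. Write $w_l+1=w_l'+\beta^lz_l$ with $w_l'\in\mathcal D_l$ and $z_l\in\Lambda$. All conjugates of the carry $z_l$ are bounded, so $z_l$ lies in a fixed finite set $Z\subset\Lambda$.

The tile $\mathcal T$ of Theorem \ref{lw} has non-empty interior by Baire's theorem. Hence $\beta^r\mathcal T=\mathcal T+\mathcal D_r$ contains balls whose radii tend to infinity with $r$. By the tiling property, each $y\in\Lambda$ with $y+\mathcal T\subset\beta^r\mathcal T$ belongs to $\mathcal D_r$. So for some $r$ we have $Z\subset\mathcal D_r-\mathcal D_r$.

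Given the first $l$ digits, it follows that $z_l+\sum_{j<r}b_{l+j}\beta^j\in\mathcal D_r$ with probability at least $2^{-r}$. In that event $z_{l+r}$ and all later carries vanish. Thus $\mathbb P(z_i\ne0)\le(1-2^{-r})^{\lfloor i/r\rfloor}$.
\end{proof}

\begin{lemma}\label{dioph}
There are $\varepsilon_0>0$ and $C\ge1$ with the following property. If $n\ge t+d$, $|\xi|\lambda^t\ge1$ and $\|\xi\lambda^i\|<\varepsilon_0$ for all $t\le i\le n$, then $|\xi|\lambda^t\ge2^{n-t}/C$.
\end{lemma}

\begin{proof}
Put $y=\xi\lambda^n$ and $M=n-t$, and let $L_j$ be the integer nearest to $y\beta^j$ for $0\le j\le M$. If $\varepsilon_0$ is small, the $L_j$ satisfy the recurrence given by the minimal polynomial of $\beta$. So $L_j=\operatorname{Tr}(z\beta^j)$ for some $z$ in the dual of $\Lambda$ under the trace form. Since $L_M\ne0$ we have $z\ne0$, and hence $|N(z)|\gtrsim1$.

Let $\gamma$ run over the other conjugates of $\beta$, and let $z_\gamma$ be the corresponding conjugates of $z$. The numbers
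$$L_j-y\beta^j=(z-y)\beta^j+\sum_\gamma z_\gamma\gamma^j$$
are bounded for $M-d<j\le M$. Inverting a Vandermonde matrix gives $|z-y|\beta^M\lesssim1$ and $|z_\gamma\gamma^M|\lesssim1$. Therefore
$$2^M\lesssim|N(z\beta^M)|\lesssim|z|\beta^M\lesssim|y|\beta^M+1\le2|\xi|\lambda^t.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{garsia}]
By Garsia's lemma (\cite{Ga}; see \cite[Lemma 3.1]{B1}), the $2^n$ level $n$ sums are separated by a constant multiple of $2^{-n}$. For any set of points $x$ with this separation, the large sieve inequality gives
$$\int_{|\xi|\le R}\Big|\sum_xc_xe(\xi x)\Big|^2d\xi\lesssim(R+2^n)\sum_x|c_x|^2.$$
In particular $\int_{|\xi|\le R}|\wh{\mu_n}|^2\lesssim1+R2^{-n}$. This proves \eqref{cb} for $R\ge2^n/(4C)$.

By Lemma \ref{carry}, the difference between $\mu_n$ and its translate by $\lambda^i$ consists of $O(\rho^i2^n)$ atoms of mass $\pm2^{-n}$. They lie in two sets with the above separation. Hence
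\begin{equation}\label{inv}
\int_{|\xi|\le2^n}|\wh{\mu_n}(\xi)|^2\,\|\xi\lambda^i\|^2\,d\xi\lesssim\rho^i\qquad(1\le i\le n).
\end{equation}
Let $2^{n/2}\le R<2^n/(4C)$, and put $t=\lfloor\frac12\log_2(2^n/CR)\rfloor$, so that $1\le t\le n/4$. For $2^{n/2}\le|\xi|\le R$ we have $1\le|\xi|\lambda^t<2^{n-t}/C$. By Lemma \ref{dioph}, $\|\xi\lambda^i\|\ge\varepsilon_0$ for some $i\in[t,n]$. Summing \eqref{inv} over these $i$ gives
$$\int_{2^{n/2}\le|\xi|\le R}|\wh{\mu_n}|^2\lesssim\rho^t\lesssim(R2^{-n})^c$$
for some $c\in(0,1)$. Proposition \ref{crit} now applies with $\tau=1/2$.
\end{proof}

\section{Final comments}\label{sec:final}

Baker observed that a root of a non-zero polynomial with coefficients in $\{0,\pm1\}$ is never approximation regular \cite{B2}. A standard category argument turns this into the following statement. It shows that Hausdorff dimension cannot be replaced by packing dimension in Theorem \ref{main}.

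\begin{prop}
The bases that are not approximation regular form a residual subset of $(1,2)$. In particular they have packing dimension $1$ in every subinterval.
\end{prop}

\begin{proof}
Let $M_n(\beta)$ be the measure of the union of the intervals $[X_a,X_a+2^{-n}]$ over $a\in\{0,1\}^n$. This is a continuous function of $\beta$. If two words of length $r$ have the same sum, then there are at most $2^r(2^r-1)^{\lfloor n/r\rfloor}$ level $n$ sums, and so $M_n(\beta)\to0$. Such bases are dense, since they include those in which $1$ has a finite greedy expansion \cite{Pa}.

Thus $O_k=\{\beta:M_n(\beta)<2^{-k}\text{ for some }n\ge k\}$ is open and dense. For $\beta\in\bigcap_kO_k$ there is an infinite set $B$ with $\sum_{n\in B}M_n(\beta)<\infty$. Put $\Psi(n)=2^{-n}\mathbf 1_B(n)$. Then $\sum2^n\Psi(n)$ diverges, while $W_\beta(\Psi)$ is null by Borel--Cantelli.
\end{proof}

We expect the exceptional set in Theorem \ref{main} to have Hausdorff dimension zero, as it does for absolute continuity \cite{Sh1}. We have not proved this. Our bound $1-c/3$ tends to $1$ as the interval approaches either endpoint of $(1,2)$, so we do not obtain a bound below $1$ on the whole of $(1,2)$. Nor does the argument identify an algebraic approximation regular base other than the Garsia numbers. In particular, it leaves the case $\beta=3/2$ open.

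\end{document}
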